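# Kempe chains and choosable sets in list edge-colouring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limits of two local approaches to the list edge-colouring conjecture. We construct a cubic configuration with lists of size three, together with a set of boundary colourings that is closed under Kempe changes, contains a colouring that extends when all lists are equal, and contains none that extends to a list colouring. Any multipole realising this set would give a counterexample to the conjecture. We also answer a question raised by Bruhn, Lang and Stein: the number of vertices needed to force a choosable subset against $k$ neighbours is of order $k\log k$.

## 1 Introduction

The *list chromatic index* $\mathrm{ch}'(G)$ is the least $k$ such that the edges of $G$ can be properly coloured from any assignment of lists of size $k$. It is at least the chromatic index $\chi'(G)$, and no graph is known in which it is larger.

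**List edge-colouring conjecture.** *Every graph $G$ satisfies $\mathrm{ch}'(G)=\chi'(G)$.*

Galvin [6] proved the conjecture for bipartite graphs, Ellingham and Goddyn [5] proved it for regular planar graphs of class 1, and Kahn [7] showed that it holds asymptotically. It is open even for cubic graphs. Its analogue for total colouring was recently disproved by Noel [10]; see also [4].

We do not decide the conjecture. Our results concern two natural ways of attacking it, and show where each of them stops.

The first way is to start from an ordinary edge-colouring and adapt it to the lists by Kempe changes. Since Birkhoff [1], such arguments have been formalised by forgetting the part of the graph in which the changes take place, and keeping only the colourings it induces on its boundary.

A *multipole* is a cubic graph in which some edges are *dangling*, that is, have only one endvertex. A *state* is a map from the dangling edges to $\{1,2,3\}$. We write $\mathrm{Col}(M)$ for the set of states that extend to a 3-edge-colouring of the multipole $M$.

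A set $R$ of states is *Kempe-closed* if the following holds for every $x\in R$ and any two colours $p,q$. The edges coloured $p$ or $q$ can be partitioned into pairs so that exchanging $p$ and $q$ on any selection of these pairs yields a state in $R$. The set $\mathrm{Col}(M)$ is always Kempe-closed, as we may pair the two ends of each $(p,q)$-coloured path.

**Theorem 1.** *There are a multipole $\Sigma$, an assignment $L$ of lists of size three to its edges with $L(e)=\{1,2,3\}$ for every dangling edge $e$, a Kempe-closed set $R$ of states and a state $x_0\in R$ such that*

(a) *$x_0$ extends to a 3-edge-colouring of $\Sigma$; and*

(b) *no state in $R$ extends to an $L$-edge-colouring of $\Sigma$.*

So the conjecture cannot be proved for cubic graphs by an argument that recolours $\Sigma$ at will, but uses nothing about the rest of the graph except that its colourings admit Kempe changes. The theorem also gives an explicit target for a counterexample.

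**Corollary 2.** *If some multipole $M$ satisfies $x_0\in \mathrm{Col}(M)\subseteq R$, then there is a cubic graph $G$ with $\chi'(G)=3<\mathrm{ch}'(G)$.*

We do not know whether such a multipole exists. Deciding which sets of states come from multipoles is already difficult for six dangling edges; see Karabáš, Máčajová and Nedela [8].

The second way is to find a part of the graph that can be coloured last. Let $G$ be bipartite with classes $U$ and $W$. Following Bruhn, Lang and Stein [3], we call a non-empty set $C\subseteq W$ *choosable* if $H=G[C\cup N(C)]$ can be edge-coloured from any lists with $|L(uw)|\ge d_H(u)$ for all edges $uw$ with $u\in U$.

Let $f(k)$ be the least integer such that $W$ has a choosable subset whenever $|U|\le k$ and $|W|\ge f(k)$. In [3] it is shown that $f(k)\le\binom k2+1$. Combined with a lemma of Meeks and Scott [9], this yields $\mathrm{ch}'(G)=\Delta(G)$ for graphs of treewidth $k$ with $\Delta(G)\ge (k+3)^2/2$. The authors suggest that their bound on $f$ might be improved by using a theorem of Borodin, Kostochka and Woodall [2]. It can, but not to a linear one.

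**Theorem 3.** *We have $k\ln k-2k\le f(k)\le(4+o(1))\,k\ln k$.*

In the next section we construct the set $R$. Theorem 1 and Corollary 2 are proved in Section 3. Section 4, which can be read on its own, contains the proof of Theorem 3.

## 2 A structural lemma

The multipole $\Sigma$ will be the disjoint union of 96 *links*, each with two dangling edges, which we call its *ends*. There are 48 *2-links* and 48 *3-links*. Their inner structure plays no role in this section.

We only consider *even* states, those in which each colour appears an even number of times. Fix such a state. A link is *$s$-plain* if both its ends have colour $s$. It is *$s$-split* if its ends have the two colours other than $s$. An *$s$-couple* consists of an $s$-plain 2-link and an $s$-plain 3-link.

Let $n_s$ be the number of $s$-split links, and put $n=n_1+n_2+n_3$. If $\{p,q,r\}=\{1,2,3\}$, then the number of ends coloured $r$ has the same parity as $n_p+n_q$. Hence $n_1,n_2,n_3$ have the same parity. In particular,

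$$\text{if one of } n_1,n_2,n_3 \text{ is zero, then all three are even.}\tag{1}$$

Let $R=R_0\cup R_1\cup R_2\cup R_3$, where $R_i$ consists of the even states with the following property.

- $R_0$: we have $n\le 6$, and for every colour $s$ there are at least $16-n$ disjoint $s$-couples.
- $R_1$: exactly one of $n_1,n_2,n_3$ is positive, and for some $s$ we have $n_s\ge8$ and three disjoint $s$-couples.
- $R_2$: exactly two of $n_1,n_2,n_3$ are positive, and for some $s$ we have $n_s\ge4$ and an $s$-couple.
- $R_3$: all of $n_1,n_2,n_3$ are positive.

**Lemma 4.** *The set $R$ is Kempe-closed.*

*Proof.* Let $x\in R$, let $p,q$ be the colours to be exchanged, and let $r$ be the third colour. Call an end *active* if it has colour $p$ or $q$. To *switch* a pair of active ends is to exchange $p$ and $q$ on both of them. Switching keeps the state even.

Call the $p$-split and $q$-split links *side links*. A side link has exactly one active end. Switching that end turns a $p$-split link into a $q$-split link, and vice versa.

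We always pair the two ends of each $r$-split link with each other. In each case below we prescribe some further pairs, and then pair the remaining active ends arbitrarily. This is possible because $x$ is even.

Let $x'$ arise from $x$ by switching any selection of pairs, and let $n'_s$ and $n'$ refer to $x'$. Whatever the further pairs are,

$$n'_p+n'_q=n_p+n_q,\qquad n'_r\ge n_r,\qquad\text{and the $r$-plain links are unchanged.}\tag{2}$$

Moreover, a $p$-plain or $q$-plain link is $p$-plain, $q$-plain or $r$-split in $x'$.

We use two ways of attaching a $p$-couple to $p$-split links.

To *pin* the couple, pair its four ends with the active ends of four $p$-split links. If these four links are all $s$-split in $x'$ for the same $s\in\{p,q\}$, then all four pairs or none were switched. So the couple is an $s$-couple in $x'$.

To *thread* the couple, let $K$ and $K'$ be its links and take two $p$-split links. Pair the active end of the first with one end of $K$, the other end of $K$ with one end of $K'$, and the other end of $K'$ with the active end of the second. If $n'_r=0$, then $K$ and $K'$ are plain in $x'$, so all three pairs or none were switched. Thus, for some $s\in\{p,q\}$, the couple is an $s$-couple in $x'$ and both side links are $s$-split.

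**Case 1: $x\in R_3$.** Pair the active end of a $p$-split link with that of a $q$-split link. In $x'$ one of the two is $p$-split and the other is $q$-split. By (2), $x'\in R_3$.

**Case 2: $x\in R_2$.** Let $s$ be as in the definition of $R_2$. If $s=r$, then (2) shows that $x'\in R_2\cup R_3$. So by symmetry we may assume that $s=p$.

Suppose first that $n_r>0$, so that all side links are $p$-split. Pin the $p$-couple. We have $n'_r>0$. If $x'$ has both kinds of side links, then $x'\in R_3$. Otherwise all side links are $t$-split for some $t\in\{p,q\}$. Then $n'_t\ge4$ and the pinned couple is a $t$-couple, so $x'\in R_2$.

Now suppose that $n_r=0$. Then $n_q\ge2$ by (1). Thread the $p$-couple, and pair two further $p$-split links with two $q$-split links. In $x'$, two of these last four links are $p$-split and two are $q$-split. If $n'_r>0$, then $x'\in R_3$. Otherwise the threaded couple is a $t$-couple for some $t\in\{p,q\}$, and its two side links are $t$-split. Hence $n'_t\ge4$ and $x'\in R_2$.

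**Case 3: $x\in R_1$.** Let $s$ be as in the definition of $R_1$. If $s=r$, then there are no side links, and $x'\in R_1$ by (2). So assume that $s=p$. Using eight distinct $p$-split links, thread two of the three $p$-couples and pin the third.

Suppose that all side links of $x'$ are $t$-split for some $t\in\{p,q\}$. Then $n'_t\ge8$, and the pinned couple is a $t$-couple. If $n'_r>0$, this gives $x'\in R_2$. If $n'_r=0$, then the two threaded couples are $t$-couples as well, and $x'\in R_1$.

Suppose instead that $x'$ has both kinds of side links. If $n'_r>0$, then $x'\in R_3$. So let $n'_r=0$, and consider the two threaded couples. If both are $t$-couples for the same $t$, then their four side links are $t$-split, and $x'\in R_2$. Otherwise $x'$ has a $p$-couple and a $q$-couple. As $n'_p+n'_q\ge8$, again $x'\in R_2$.

**Case 4: $x\in R_0$.** For $j=2,3$, match $16-n$ of the $p$-plain $j$-links with as many $q$-plain $j$-links. For two matched links, pair each end of one with an end of the other. In $x'$, either one of the two links is $p$-plain and the other $q$-plain, or both have become $r$-split. Since split links stay split, the latter happens at most $n'-n$ times. Together with (2), this shows that

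$$x' \text{ has at least } 16-n' \text{ disjoint $s$-couples for every colour } s.\tag{3}$$

If $n'\le6$, then $x'\in R_0$. We may also assume that $x'\notin R_3$. Then $n'_1,n'_2,n'_3$ are even by (1), and $n'\ge8$.

If $n'_r\ge8$, then $x'\in R_1\cup R_2$, because the $r$-couples of $x$ survive and at least ten of them are disjoint.

Otherwise $n'_r\le6$, and so $n'\le12$ by (2). By (3), there are four disjoint $s$-couples for every $s$. As $n'\ge8$, either only one $n'_s$ is positive and it is at least 8, or exactly two are positive and one of them is at least 4. Thus $x'\in R_1\cup R_2$. ∎

## 3 List edge-colouring

A *diamond* is a copy of $K_4$ with one edge deleted. Its two vertices of degree two are its *tips*. In a cubic graph each tip is incident with one further edge. We need the following well-known property.

$$\begin{gathered}\text{If a diamond is properly edge-coloured from a set $S$ of three colours,}\\ \text{and the two further edges have colours in $S$, then these two colours are equal.}\end{gathered}\tag{4}$$

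Indeed, let $s$ be the colour of the edge that lies in both triangles. Each tip then sees the two colours of $S\setminus\{s\}$ inside the diamond, so both further edges have colour $s$.

For $j\in\{2,3\}$, a *$j$-link* consists of two diamonds $D$ and $D'$, a *middle edge* joining a tip of $D$ to a tip of $D'$, and a dangling edge at each of the other two tips. We assign the following lists.

| Edges | List |
|---|---|
| the two dangling edges | $\{1,2,3\}$ |
| the edges of $D$ | $\{1,2,3\}$ |
| the middle edge | $\{1,j,4\}$ |
| the edges of $D'$ | $\{2,3,4\}$ |

**Lemma 5.** *If a $j$-link is properly coloured from its lists and neither end has colour 1, then both ends have colour $j$.*

*Proof.* Let $a$ be the colour of the end at $D$, let $b$ be the colour of the middle edge, and let $c$ be the colour of the end at $D'$. By assumption $a,c\in\{2,3\}$.

By (4) applied to $D$, either $b=a$ or $b=4$. In both cases $b\in\{2,3,4\}$, so (4) applied to $D'$ gives $b=c$. Hence $b\in\{2,3\}\cap\{1,j,4\}$, and therefore $a=b=c=j$. ∎

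*Proof of Theorem 1.* Let $\Sigma$ be the disjoint union of 48 two-links and 48 three-links, with the lists above. Let $R$ be the set from Section 2, which is Kempe-closed by Lemma 4.

Let $x_0$ be a state in which, for each colour $s$, sixteen links of each kind are $s$-plain. Then $x_0\in R_0$. To extend $x_0$ to an $s$-plain link, give colour $s$ to the middle edge and to the edge in each diamond that lies in both triangles. What remains are two 4-cycles, which we colour with the other two colours. This proves (a).

Now suppose that a state $x$ extends to an $L$-edge-colouring. By Lemma 5, it has no 1-split link, no 3-plain 2-link and no 2-plain 3-link. So $n_1=0$, and $x$ has neither a 2-couple nor a 3-couple.

On the other hand, every state in $R_3$ has $n_1>0$, and every state in $R_0$ has a 2-couple. A state in $R_1\cup R_2$ has, for some $s$, both $n_s>0$ and an $s$-couple. For $s=1$ the former is excluded, and for $s\in\{2,3\}$ the latter is. Hence $x\notin R$, which proves (b). ∎

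*Proof of Corollary 2.* Let $G$ be obtained by joining each dangling edge of $M$ to the corresponding dangling edge of $\Sigma$. The state $x_0$ extends to both sides, so $\chi'(G)=3$.

Extend $L$ by giving every edge of $M$ the list $\{1,2,3\}$. An $L$-edge-colouring of $G$ would induce a state in $\mathrm{Col}(M)\subseteq R$ that extends to an $L$-edge-colouring of $\Sigma$. This contradicts Theorem 1(b). ∎

By the theorem of Ellingham and Goddyn [5], the graph $G$ in this proof could not be planar.

## 4 Choosable subsets

Throughout this section, bipartite graphs have classes $U$ and $W$. We use the following refinement of Galvin's theorem, in the form in which it is quoted in [3].

**Theorem 6** (Borodin, Kostochka and Woodall [2]). *In a bipartite graph, $W$ is choosable if and only if there is a proper edge-colouring in which the edges at each $u\in U$ receive the colours $1,\dots,d(u)$.*

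Define the *load* of a vertex $w\in W$ as $\sum_{u\in N(w)}1/d(u)$.

**Lemma 7.** *Let $H$ be a bipartite graph with $1\le|W|\le m$, and let $a=\lfloor2\ln m\rfloor+2$. If every vertex in $U$ has degree at least $a$ and every vertex in $W$ has load at most $1/2$, then $W$ is choosable.*

*Proof.* We construct a colouring as in Theorem 6. Let $D\ge a$ be an upper bound on the degrees in $U$. We use the colours $i=D,D-1,\dots,a+1$ in this order. Colour $i$ will go to a matching that covers $U_i=\{u\in U:d(u)\ge i\}$ and no other vertex of $U$.

Just before colour $i$ is used, each $u\in U$ thus has $\min\{d(u),i\}$ uncoloured edges. At that time put

$$\lambda_i(w)=\sum_{uw\text{ uncoloured}}\frac1{\min\{d(u),i\}}.$$

Then $\lambda_D(w)$ is the load of $w$. If $\lambda_i(w)>1$ for some $w$, we stop, and keep all these values constant from then on.

Otherwise, give weight $1/i$ to each uncoloured edge at $U_i$. This is a fractional matching that saturates $U_i$. As $H$ is bipartite, it is a convex combination of matchings, each of which covers $U_i$. Pick one of them at random according to this combination, and colour it $i$.

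Suppose that $w$ had $\ell$ uncoloured edges to $U_i$, and let $\xi$ be the indicator of the event that $w$ is matched. Then $\xi$ has conditional expectation $\ell/i$, and

$$\lambda_{i-1}(w)-\lambda_i(w)=\frac{\ell-\xi}{i-1}-\frac\ell i=\frac{\ell/i-\xi}{i-1}.$$

So $\lambda_D(w),\dots,\lambda_a(w)$ is a martingale, and this increment ranges over an interval of length $1/(i-1)$. Since $\sum_{i>a}(i-1)^{-2}<1/(a-1)$, the Azuma–Hoeffding inequality gives

$$\Pr[\lambda_a(w)>1]\le e^{-(a-1)/2}<1/m.$$

Hence, with positive probability, the process does not stop and $\lambda_a(w)\le1$ for all $w\in W$. In that event every $u\in U$ has exactly $a$ uncoloured edges, and every $w\in W$ has at most $a$. By Kőnig's edge-colouring theorem these edges can be coloured with $1,\dots,a$. Now Theorem 6 applies. ∎

*Proof of Theorem 3.* For the upper bound, let $m$ be an integer with $m\ge k(4\ln m+3)$. The least such $m$ is $(4+o(1))k\ln k$. Let $|U|\le k$ and $|W|\ge m$, and define $a$ as in Lemma 7.

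Start with any set $C\subseteq W$ of size $m$. Measuring degrees and loads in $G[C\cup N(C)]$, perform the following two operations for as long as possible.

1. If some $u\in N(C)$ has degree less than $a$, delete all its neighbours from $C$.
2. If some $w\in C$ has load greater than $1/2$, delete $w$ from $C$.

The first operation is applied at most once for each $u$. So it deletes at most $k(a-1)\le k(2\ln m+1)$ vertices in total.

To bound the second, consider

$$\Phi=\sum_{u\in N(C)}\Big(1+\frac12+\dots+\frac1{d(u)}\Big).$$

Initially $\Phi\le k(1+\ln m)$, and deleting a vertex from $C$ decreases $\Phi$ by its load. So the second operation deletes fewer than $2k(1+\ln m)$ vertices.

Altogether fewer than $k(4\ln m+3)\le m$ vertices are deleted. The final set $C$ is therefore non-empty, and it is choosable by Lemma 7.

For the lower bound, let $|U|=k$. For each $d=2,\dots,k$, put into $W$ a set of $\lfloor k/d\rfloor$ vertices of degree $d$ with pairwise disjoint neighbourhoods. Then

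$$|W|=\sum_{d=2}^k\lfloor k/d\rfloor\ge k\ln k-2k.$$

Let $C\subseteq W$ be non-empty, and let $w$ be a vertex of largest degree $d$ in $C$. Each $u\in U$ has at most one neighbour of each degree $2,\dots,d$, and so at most $d-1$ neighbours in $C$. Thus the lists $\{1,\dots,d-1\}$ are large enough for all edges of $G[C\cup N(C)]$. But the $d$ edges at $w$ cannot be coloured from them, so $C$ is not choosable. ∎

The argument of [3] proves $\mathrm{ch}'(G)=\Delta(G)$ for graphs of treewidth $k$ once $\Delta(G)\ge f(k+1)+2k$. Theorem 3 shows that this condition is of order exactly $k\log k$. In particular, no bound on $|W|$ in terms of $|U|$ alone can make that argument yield a linear threshold.
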